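# Generators and relations for vector valued Siegel modular forms of arbitrary genus

Claude

*Autonomous unpublished manuscript*

2026

## Introduction

Let $\Gamma\subset\Gamma_n=\mathrm{Sp}(n,\mathbb Z)$ be a congruence subgroup of genus $n\ge2$, and put $d=n(n+1)/2$. Let $\varrho$ be the irreducible representation of $\mathrm{GL}(n,\mathbb C)$ with highest weight $\lambda_1\ge\dots\ge\lambda_n=0$. The modular forms of type $\det^k\otimes\varrho$, with varying weight $k$, form a finitely generated module $\mathcal M$ over the ring $A(\Gamma)$ of scalar valued forms. One would like to know its generators and relations.

Freitag and Salvati Manni [FS] found generators and the Hilbert function for $\Gamma_2[4,8]$ and the standard representation. Other modules are treated in [Ao, CGG, Do, Ib, Sat, Wi]. These results concern genus two, small level and small $\varrho$. For levels one and two in genus two there is also a description of all forms by covariants [CFG, CG]. The modules cannot be controlled by finitely many forms together, since Grundh showed that the ring of all vector valued forms of genus two is not finitely generated (see [Ge]).

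In this paper we treat every genus and every congruence subgroup. We prove that the weights of the generators and of all syzygies have an explicit bound which does not depend on $\varrho$ (Theorem 5.2). We then determine, for large $\varrho$, the range of weights which contains almost all generators (Theorem 8.1).

The answer is most complete for subgroups of Igusa's group $\Gamma_n[4,8]$. Here $\mathcal M$ is a module over the polynomial ring on the $N=2^{n-1}(2^n+1)$ even theta constants. If $\lambda_{n-1}\ge d-1$, all generators have weight between $n-1$ and $n+2$, whatever the level (Theorem 5.3). If $\lambda_{n-1}\to\infty$ and $\lambda_1/\lambda_{n-1}$ stays bounded, we obtain the whole minimal free resolution asymptotically (Theorem 8.3):

*Almost all generators have weight $n+1/2$, and their number is asymptotic to an explicit polynomial in $\lambda$. The $p$-th syzygies are asymptotically $\binom{N-2}{p}$ times as many, and almost all of them have weight $n+(p+1)/2$.*

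In genus two this covers the whole series $\mathrm{Sym}^j$, $j\to\infty$. We determine weights and numbers of generators; we do not write down generators for an individual $\varrho$.

The bounds come from the Castelnuovo–Mumford method and a vanishing theorem of Suh [Su], which we apply in the manner of Lan [La]. The asymptotic theorem needs the Hilbert function down to weight $n$, below the range of the dimension formulas of Tsushima [Ts] and Wakatsuki [Wa]. There we use a local estimate of kernel functions, an idea familiar from limit multiplicities [DW] and from holomorphic Morse inequalities [Be].

## 1. Modules of modular forms

Let $\mathcal Z$ be the space of $\varrho$, with a $\mathrm U(n)$-invariant scalar product. Let $k\in\frac12\mathbb Z$ and let $v$ be a multiplier system of weight $k$. We denote by $[\Gamma,k,v,\varrho]$ the space of holomorphic maps $f:\mathbb H_n\to\mathcal Z$ such that
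$$(f|\gamma)(Z):=\det(CZ+D)^{-k}\varrho(CZ+D)^{-1}f(\gamma Z)=v(\gamma)f(Z)\qquad(\gamma\in\Gamma).$$
As in [FS] we fix a positive $r_0\in\frac12\mathbb Z$, a multiplier system $v$ of weight $r_0$ and a character $\chi$ of $\Gamma$. We put
$$A(\Gamma)=\bigoplus_{r\in\mathbb Z}[\Gamma,rr_0,v^r],\qquad \mathcal M=\bigoplus_{r\in\mathbb Z}[\Gamma,rr_0,\chi v^r,\varrho].$$
All modules are graded by the weight $k=rr_0$.

Choose forms $f_1,\dots,f_N\in A(\Gamma)$ of weights $w_1\ge\dots\ge w_N>0$ without common zero on the Satake compactification. Then $N\ge d+1$, and $\mathcal M$ is a finite module over $P=\mathbb C[X_1,\dots,X_N]$, where $X_i$ acts as $f_i$. The *Betti numbers* are
$$\beta_{p,k}=\dim\mathrm{Tor}_p^P(\mathcal M,\mathbb C)_k .$$
So $\beta_{0,k}$ counts the minimal generators of weight $k$, and $\beta_{1,k}$ counts the defining relations.

We write $H^i(\mathcal M)$ for local cohomology with respect to $(X_1,\dots,X_N)$. It does not depend on the choice of the $f_i$, and it vanishes for $i>d+1$. If $h$ is the Hilbert quasi-polynomial of $\mathcal M$, then by [BH, 4.4.3]
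$$\dim\mathcal M_k-h(k)=\sum_i(-1)^i\dim H^i(\mathcal M)_k. \tag{1}$$
The degree of $h$ is at most $d$, and $h$ has a period which depends only on the $w_i$.

## 2. Theta constants

The even theta constants $\vartheta[m]$ are forms of weight $1/2$ on $\Gamma_n[4,8]$ with a common multiplier system $v_\vartheta$, whose square is trivial on this group. The group $\Gamma_n$ permutes them up to roots of unity. By Igusa [Ig2] they have no common zero on the Satake compactification.

We speak of the *theta case* if $\Gamma\subset\Gamma_n[4,8]$, $r_0=1/2$, $v=v_\vartheta$, and the $f_i$ are the even theta constants. In this case $h$ is a polynomial.

For a principal congruence subgroup $\Gamma_n[q]$ with $8\mid q$ we put
$$M=\bigoplus_k[\Gamma_n[q],k,v_\vartheta^{2k},\varrho],$$
and we denote by $S\subset M$ the submodule of cusp forms.

**2.1 Lemma.** *For a suitable $q$, independent of $\varrho$, the graded $A(\Gamma)$-module $\mathcal M$ is a direct summand of $M$. Hence $H^i(\mathcal M)$ is a direct summand of $H^i(M)$.*

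*Proof.* Both $\chi$ and $v\,v_\vartheta^{-2r_0}$ are characters of $\Gamma\cap\Gamma_n[4,8]$. By Mennicke [Me], the commutator group of a principal congruence subgroup is a congruence subgroup. So both characters are trivial on some $\Gamma_n[q]\subset\Gamma$. To get a projection $M\to\mathcal M$, discard the weights outside $r_0\mathbb Z$ and average $(\chi v^r)(\gamma)^{-1}f|\gamma$ over $\Gamma/\Gamma_n[q]$. ∎

## 3. A vanishing theorem

In this section we allow $n=1$ and $\lambda_n>0$, since these cases occur at the boundary.

Let $Y$ be a smooth projective toroidal compactification of $\mathbb H_n/\Gamma_n[q]$ whose boundary $\partial=\sum\partial_\nu$ has simple normal crossings. The theta constants define a morphism $\pi$ from $Y$ to a projective space. It factors through a finite morphism on the Satake compactification. Hence $L=\pi^*\mathcal O(1)$ is nef and big.

For an integral highest weight $\kappa=(\kappa_1\ge\dots\ge\kappa_n)$ let $\mathcal E_\kappa$ be the canonical extension of the associated automorphic bundle [Mu, FC]. We have $L^2=\mathcal E_{(1,\dots,1)}$ and $K_Y(\partial)=L^{2n+2}$. Moreover
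$$M_k=H^0(Y,\mathcal E_\lambda\otimes L^{2k}),\qquad S_k=H^0(Y,\mathcal E_\lambda(-\partial)\otimes L^{2k}). \tag{2}$$
This is standard for integral $k$. For half-integral $k$ it follows on multiplying by the $\vartheta[m]$, which generate $L$.

Put $l_i=\kappa_i-i$. We call $\kappa$ *regular* if $l_i+l_j\neq0$ for all $i\le j$. Its *index* is
$$\iota(\kappa)=\#\{(i,j):\ i\le j,\ l_i+l_j<0\}.$$
For even $s$ the following result is due to Lan [La]. We need odd $s$ as well.

**3.1 Proposition.** *Let $\kappa$ be regular and $s\ge1$. Then*
$$H^i(Y,\mathcal E_\kappa\otimes L^{-s})=0\quad\text{for } i<\iota(\kappa),$$
$$H^i(Y,\mathcal E_\kappa(-\partial)\otimes L^{s})=0\quad\text{for } i>\iota(\kappa).$$

*Proof.* We use two known theorems.

a) (Suh [Su].) Consider a polarizable variation of Hodge structure on $Y-\partial$ with unipotent local monodromy. Let $\mathrm{gr\,DR}$ be the logarithmic de Rham complex of its canonical extension, graded by the Hodge filtration and placed in degrees $0,\dots,d$. If $L'$ is nef and big, the hypercohomology of $\mathrm{gr\,DR}\otimes L'^{-1}$ vanishes in degrees $<d$.

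b) (Faltings [FC, VI.5]; see also [La, 2.3].) Let $m_1>\dots>m_n>0$ be integers. Take the variation attached to the representation of the symplectic group with highest weight $(m_1-n,\dots,m_n-1)$. Then $\mathrm{gr\,DR}$ is quasi-isomorphic to the direct sum of those $\mathcal E_\kappa$ for which $\{|l_1|,\dots,|l_n|\}=\{m_1,\dots,m_n\}$. The summand $\mathcal E_\kappa$ lies in degree $d-\iota(\kappa)$.

Every regular $\kappa$ occurs in b), so a) gives the first assertion.

By Serre duality the second group is dual to $H^{d-i}(Y,\mathcal E_{\kappa'}\otimes L^{-s})$, where $\kappa'_j=n+1-\kappa_{n+1-j}$. We have $l'_j=-l_{n+1-j}$. Hence $\kappa'$ is regular of index $d-\iota(\kappa)$, and the first assertion applies. ∎

We write $\lambda+a$ for $(\lambda_1+a,\dots,\lambda_n+a)$.

**3.2 Corollary.** *If $a$ is an integer and $\lambda+a$ is regular, then $H^{i+1}(S)_k=0$ for $k>a$ and $i>\iota(\lambda+a)$.*

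*Proof.* Put $\mathcal F=\mathcal E_\lambda(-\partial)$. By Proposition 3.1 the higher cohomology of $\mathcal F\otimes L^s$ vanishes for large $s$. As in [LS], the Leray spectral sequence then gives $R^i\pi_*\mathcal F=0$ for $i>0$. By (2), $S$ is the module of sections of the twists of $\pi_*\mathcal F$. So for $i\ge1$
$$H^{i+1}(S)_k=H^i(Y,\mathcal F\otimes L^{2k})=H^i(Y,\mathcal E_{\lambda+a}(-\partial)\otimes L^{2k-2a}),$$
and we apply Proposition 3.1 again. ∎

## 4. The boundary

From now on $n\ge2$ and $\lambda_n=0$.

For $0\le m<n$ let $\mathcal Z_m\subset\mathcal Z$ be the space of vectors fixed by all $\begin{pmatrix}E_m&*\\0&u\end{pmatrix}$ with $\det u=1$. It is zero unless $\lambda_{m+1}=0$. In that case it carries the representation $\varrho_m$ of $\mathrm{GL}(m,\mathbb C)$ with highest weight $(\lambda_1,\dots,\lambda_m)$.

Let $\Phi$ be Siegel's operator. The Fourier coefficients of $f\in M_k$ satisfy $a({}^tUTU)=\varrho({}^tU)a(T)$ for unimodular $U\equiv E \bmod q$. Hence $\Phi^{n-m}f$ takes values in $\mathcal Z_m$.

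Put $M^{(0)}=M$. For $1\le m\le n$ let $M^{(m)}$ consist of the forms with $\Phi^{n-m+1}(f|\gamma)=0$ for all $\gamma\in\Gamma_n$. Thus $M^{(n)}=S$.

Let $S^{(m)}$ be the module of $\mathcal Z_m$-valued cusp forms on $\Gamma_m[q]$. For $m=0$ we mean one copy of $\mathcal Z_0$ in each weight $k\ge0$. Let $\Gamma_{n,m}\subset\Gamma_n$ be the stabilizer of the standard boundary component $\mathbb H_m$.

**4.1 Lemma.** *Let $\gamma$ run through representatives of $\Gamma_n[q]\backslash\Gamma_n/\Gamma_{n,m}$. The maps $f\mapsto\Phi^{n-m}(f|\gamma)$ define an injection*
$$M^{(m)}/M^{(m+1)}\longrightarrow\bigoplus_\gamma S^{(m)},$$
*which is surjective in large weights.*

*Proof.* Injectivity holds by definition. For surjectivity we use Klingen's Eisenstein series. Since $\Gamma_n[q]$ is normal, it suffices to treat the summand $\gamma=E$.

Let $F\in S^{(m)}_k$, and let $Z_1$ denote the upper left $m\times m$ block of $Z$. For an element of $\Gamma'=\Gamma_n[q]\cap\Gamma_{n,m}$ the matrix $CZ+D$ has the shape
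$$\begin{pmatrix}C_1Z_1+D_1&*\\0&u\end{pmatrix},\qquad \det u=1 .$$
The theta multipliers of genus $n$ and $m$ are compatible, because $\Phi^{n-m}\vartheta[0]=\vartheta[0]$. So $F(Z_1)$ transforms under $\Gamma'$ like an element of $M_k$. We form
$$f=\sum_{\gamma\in\Gamma'\backslash\Gamma_n[q]}v_\vartheta(\gamma)^{-2k}\,F(Z_1)|\gamma .$$

For any $\gamma\in\Gamma_n$ write $(\operatorname{Im}Z)^{1/2}(CZ+D)^{-1}=UT$, where $U$ is unitary and $T$ is upper triangular with positive diagonal. Then ${}^tTT=\operatorname{Im}\gamma Z$, and $\varrho(T)$ acts on $\mathcal Z_m$ as $\varrho_m(T_1)$. The invariant norm of the cusp form $F$ is bounded. Therefore
$$\bigl|\varrho((\operatorname{Im}Z)^{1/2})\,(F(Z_1)|\gamma)\bigr|\le c\,\det(\operatorname{Im}(\gamma Z)_1)^{-k/2}\,|\det(CZ+D)|^{-k}.$$
As $\varrho$ is polynomial, $\varrho((\operatorname{Im}Z)^{-1/2})$ is bounded for $\operatorname{Im}Z\ge\varepsilon E$. So the right-hand side majorizes the terms of our series, up to a constant.

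This is the majorant of the scalar theory [Kl, §5]. For $k>n+m+1$ its sum converges uniformly in vertical strips. Its terms with $\gamma\notin\Gamma_{n,m}$ tend to zero in the limit which defines $\Phi^{n-m}$. Hence $\Phi^{n-m}f=F$, and $\Phi^{n-m}(f|\gamma)=0$ for the other double cosets. In particular $f\in M^{(m)}$. ∎

**4.2 Proposition.** *Every module $\mathcal M$ of Sect. 1 has the following properties.*

a) $H^0(\mathcal M)=H^1(\mathcal M)=0$.

b) $H^i(\mathcal M)_k=0$ *for all $i$ and all $k>n+1$.*

c) *If $\lambda_{n-1}\ge2$, then $\mathcal M_k=0$ for $k<n-1$, and*
$$H^i(\mathcal M)_k=0\qquad\text{for } i\ge3,\quad k>n-\lfloor\lambda_{n-1}/2\rfloor .$$

*Proof.* By Lemma 2.1 we may take $\mathcal M=M$. Part a) holds because $M$ is the full module of sections of the twists of $\pi_*\mathcal E_\lambda$.

For $i\ge2$ we use the filtration $M^{(m)}$. The cokernel in Lemma 4.1 has finite dimension and does not affect $H^i$. On the summand belonging to $\gamma$, the theta constants act through the forms $\Phi^{n-m}(\vartheta[\,\cdot\,]|\gamma)$. These have no common zero on the Satake compactification of genus $m$. It is therefore enough to prove the asserted vanishing of $H^i$ for $S$ and for the $S^{(m)}$. The module $S^{(0)}$ has Krull dimension at most one and does not contribute.

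The weight $\lambda+n+1$ is regular of index $0$, and so are its truncations. Corollary 3.2 gives b).

Now let $\lambda_{n-1}\ge2$ and let $a$ be an integer with $n-\lambda_{n-1}/2\le a\le n-1$. For $\kappa=\lambda+a$ we have $l_n<0$ and $l_{n-1}+l_n>0$. So $\kappa$ is regular of index $1$, and its proper truncations are regular of index $0$. Corollary 3.2 with $a=n-\lfloor\lambda_{n-1}/2\rfloor$ gives the second assertion of c). The first follows from (2) and the first half of Proposition 3.1, with $a=n-1$. ∎

## 5. Bounds for generators and relations

Put $W(s)=w_1+\dots+w_{\min(s,N)}$. Let $K_\bullet$ be the Koszul complex on $X_1,\dots,X_N$. We recall a standard fact.

**5.1 Lemma.** *There is a graded spectral sequence*
$$K_s\otimes_P H^i(\mathcal M)\ \Longrightarrow\ \mathrm{Tor}^P_{s-i}(\mathcal M,\mathbb C).$$
*In particular, if $\beta_{p,k}\ne0$, then $H^i(\mathcal M)_{k'}\ne0$ for some $i$ and some $k'\ge k-W(p+i)$.*

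*Proof.* Tensor $K_\bullet\otimes\mathcal M$ with the Čech complex which computes local cohomology. The homology of $K_\bullet\otimes\mathcal M$ has finite length, so the total complex has the same homology. The other filtration gives the spectral sequence. Finally, $K_s$ is generated in weights $\le W(s)$. ∎

**5.2 Theorem.** *For every congruence subgroup and every $\varrho$,*
$$\beta_{p,k}=0\qquad\text{if}\quad k>n+1+W(p+d+1).$$
*If $\lambda_{n-1}\ge2(w_3+\dots+w_{d+1})$, then*
$$\beta_{p,k}=0\qquad\text{if}\quad k>n+1+W(p+2).$$

*Proof.* The first bound follows from Lemma 5.1 and Proposition 4.2 b), since $i\le d+1$.

For the second, the term $i=2$ gives exactly the stated bound. The hypothesis implies $\lambda_{n-1}\ge2$. So by Proposition 4.2 c) the terms $i\ge3$ give
$$k\le n-\lfloor\lambda_{n-1}/2\rfloor+W(p+2)+w_3+\dots+w_{d+1}\le n+\tfrac12+W(p+2).\qquad∎$$

The first bound can be attained. In genus two take Igusa's forms of weights $12,10,6,4$ [Ig1] and trivial $\varrho$. The bound for the generators is $35$, the weight of $\chi_{35}$.

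In the theta case the bounds do not depend on the group either.

**5.3 Theorem.** *In the theta case put $k_0=n+2$ if $\lambda_{n-1}\ge d-1$, and $k_0=n+(d+3)/2$ otherwise.*

a) *The generators of $\mathcal M$ have weight $\le k_0$, and the $p$-th syzygies have weight $\le k_0+p/2$.*

b) *We have $\dim\mathcal M_k=h(k)$ for $k\ge n+3/2$.*

c) *The module $\bigoplus_{k\ge k_0}\mathcal M_k$ has a free resolution whose matrices are linear in the theta constants. Its $p$-th term has rank*
$$\sum_{s=0}^p(-1)^s\binom N{p-s}\,h(k_0+s/2).$$

d) *If $\lambda_{n-1}\ge d+5$, then $\mathcal M$ has depth $2$, and its minimal resolution has length $N-2$.*

*Proof.* Part a) is Theorem 5.2 with $w_i=1/2$. Part b) follows from (1) and Proposition 4.2 b).

By a) the Castelnuovo–Mumford regularity, measured in weights, is at most $k_0$. So the truncation at $k_0$ has a linear resolution [EG]. Up to sign, its ranks are the coefficients of $(1-t)^N\sum_{s\ge0}h(k_0+s/2)t^s$. This proves c).

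For $n-\lfloor\lambda_{n-1}/2\rfloor<k<n-1$, formula (1) and Proposition 4.2 give $h(k)=-\dim H^2(\mathcal M)_k$. Under the hypothesis of d) this range contains at least $d+1$ weights. Since $h$ is a non-zero polynomial of degree $d$, we get $H^2(\mathcal M)\neq0$. So the depth is $2$. The length follows from the Auslander–Buchsbaum formula. ∎

## 6. Kernel functions

We pass to the bounded realization of $\mathbb H_n$. The group $G\cong\mathrm{Sp}(n,\mathbb R)$ then consists of matrices $g=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}$, and the automorphy factor at the origin is $J(g)=\bar a$.

Since $aa^*=E+bb^*$, the matrix $J(g)^{-1}$ is a contraction. So its leading principal minors $\Delta_1(g),\dots,\Delta_n(g)$ have absolute value $\le1$. The sets
$$G_R=\{g\in G:\ |\Delta_n(g)|^2\ge e^{-R}\}$$
are compact and exhaust $G$.

Let $z\in\mathcal Z$ be a highest weight vector of norm one. To a holomorphic $\mathcal Z$-valued function $f$ and a weight $k$ we attach
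$$\varphi_f(g)=\det J(g)^{-k}\,\langle\varrho(J(g))^{-1}f(g0),z\rangle .$$
For half-integral $k$ this is a function on the double cover of $G$, but all integrands below are functions on $G$. The function $\varphi_f$ determines $f$. A modular form $f$ of positive weight is a cusp form if and only if $\varphi_f$ is bounded.

The constant function $z$ gives
$$\psi_k=\Delta_n^k\prod_{i<n}\Delta_i^{\lambda_i-\lambda_{i+1}},\qquad |\psi_k|\le|\Delta_{n-1}|^{\lambda_{n-1}}|\Delta_n|^k. \tag{3}$$
By Harish-Chandra [HC], the Haar measure can be normalized so that for all $\lambda$ and all real $k>n$
$$\int_G|\psi_k|^2\,dg=\frac1{\delta(k)},\qquad\delta(k)=\dim\varrho\,\prod_{i\le j}(2k+\lambda_i+\lambda_j-i-j). \tag{4}$$

**6.1 Lemma.** *For $x\in G$ we have*
$$\int_{G_R}\varphi_f(xg)\,\overline{\psi_k(g)}\,dg=\varphi_f(x)\int_{G_R}|\psi_k|^2\,dg .$$

*Proof.* Replacing $f$ by $f|x$, we may assume $x=E$. Both $G_R$ and $\psi_k$ are invariant under conjugation by the diagonal torus of $\mathrm U(n)\subset G$. So we may average $\varphi_f$ over these conjugations.

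The scalar matrices fix $J(g)$ and rotate $g0$. Averaging over them replaces $f$ by the constant $f(0)$. Averaging over the whole torus then replaces $f(0)$ by its component $\langle f(0),z\rangle z$ of weight $\lambda$. The result is $\varphi_f(E)\psi_k$. ∎

Suppose $|\Delta_{n-1}(g)|=1$. Then the contraction $J(g)^{-1}$ is block diagonal, with a unitary block of size $n-1$. From $aa^*=E+bb^*$ and the symmetry of $a^{-1}b$ we see that all entries of $b$ other than $b_{nn}$ vanish. Hence $g$ lies in the subgroup
$$H=\mathrm U(n-1)\times\mathrm{SU}(1,1).$$
We call $x\in G$ *generic* if $x^{-1}\gamma x\notin H$ for all $\gamma\in\Gamma_n$ other than $\pm E$. A non-central conjugacy class generates $G$, so each such $\gamma$ excludes only a proper real analytic subset. Thus almost every $x$ is generic.

**Convention.** From now on $\Gamma,r_0,v,\chi$ are fixed, and $\varrho$ runs through a sequence such that
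$$\lambda_{n-1}\to\infty,\qquad\lambda_1/\lambda_{n-1}\ \text{is bounded}. \tag{5}$$
If $-E\in\Gamma$ we also fix the parity of $\sum\lambda_i$. We put
$$\Pi=\dim\varrho\prod_{\substack{i\le j\\(i,j)\ne(n,n)}}(\lambda_i+\lambda_j).$$
Then $\Pi$ has the order of magnitude $\dim\varrho\cdot\lambda_1^{d-1}$, and for fixed $k$
$$\delta(k)/\Pi\longrightarrow2k-2n. \tag{6}$$

We call $k\in r_0\mathbb Z$ *allowed* if $-E\notin\Gamma$, or if the transformation law for $-E$ imposes no condition in weight $k$. In the other weights $\mathcal M_k=0$. Let $e_\Gamma$ be the order of $\Gamma\cap\{\pm E\}$.

For cusp forms $f\in\mathcal M_k$ we put $\|f\|^2=\int_{\Gamma\backslash G}|\varphi_f|^2$ and
$$b_k(x)=\sup_{\|f\|\le1}|\varphi_f(x)|^2 .$$
This is the sum of the $|\varphi_f(x)|^2$ over an orthonormal basis. So the integral of $b_k$ over $\Gamma\backslash G$ is the dimension of the space of cusp forms.

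**6.2 Lemma.** *Let $k>2n$ be allowed and let $x$ be generic. Then $b_k(x)/\Pi\to e_\Gamma(2k-2n)$.*

*Proof.* For $k>2n$ the series $\sum_{\gamma\in\Gamma}|\Delta_n(x^{-1}\gamma g)|^k$ converges and is bounded in $g$ ([Go], [Kl, §6]). Let $Q_x(g)$ be the sum of the $\psi_k(x^{-1}\gamma g)$, $\gamma\in\Gamma$, each divided by the multiplier of $\gamma$. By (3), $Q_x$ is the function attached to a cusp form.

Unfolding and Lemma 6.1 with $R\to\infty$ give $\langle\varphi_f,Q_x\rangle=\varphi_f(x)/\delta(k)$ for every cusp form $f$. Hence
$$b_k(x)=\delta(k)\,Q_x(x).$$
In $Q_x(x)$ the terms $\gamma=\pm E$ equal $1$. By (3) the other terms tend to zero, and they have a summable majorant independent of $\lambda$. Now use (6). ∎

**6.3 Lemma.** *For $\Gamma=\Gamma_n[q]$, $\mathcal M=M$ and generic $x$ we have $b_n(x)/\Pi\to0$.*

*Proof.* Fix $R>0$ and put $I=\int_{G_R}|\psi_n|^2\,dg$. With $s=1/R$, the function $|\Delta_n|^{4s}-e^{-1}|\Delta_n|^{2s}$ is at most $1$ on $G_R$ and negative outside. So (4) gives
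$$I\ge\frac1{\delta(n+2s)}-\frac1{e\,\delta(n+s)} .$$
By (6),
$$\liminf\,\Pi I\ \ge\ \frac R4-\frac R{2e}\ >\ \frac R{20}. \tag{7}$$

Put $U_\varepsilon=\{g\in G_R:\ |\Delta_{n-1}(g)|\ge1-\varepsilon\}$. For small $\varepsilon$ the map $g\mapsto\Gamma xg$ is injective on $U_\varepsilon$. Indeed, only finitely many $\gamma\in\Gamma$ can identify two points of $xG_R$. If one of them, $\gamma\ne E$, did so on every $xU_\varepsilon$, compactness would give $x^{-1}\gamma x\in H$. This is excluded, since $x$ is generic and $-E\notin\Gamma$.

Fix such an $\varepsilon$ and split the integral in Lemma 6.1. On $U_\varepsilon$ we use the Cauchy–Schwarz inequality, and on its complement we use (3). This gives
$$|\varphi_f(x)|\,I\le\bigl(I^{1/2}+C(1-\varepsilon)^{\lambda_{n-1}}\bigr)\,\|f\|,$$
where $C$ depends only on $\Gamma$, $x$ and $R$.

By (5), $\Pi$ grows at most like a power of $\lambda_{n-1}$. Hence (7) yields $\limsup b_n(x)/\Pi\le20/R$. Finally let $R\to\infty$. ∎

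## 7. The Hilbert function

We put $c_\Gamma=e_\Gamma\operatorname{vol}(\Gamma\backslash G)$. For trivial $\varrho$ and $\Gamma=\Gamma_n[q]$ it is known that $\dim S_k\sim\operatorname{vol}(\Gamma\backslash G)\,\delta(k)$ as $k\to\infty$ [Wa, Cor. 1.3]. The leading term of the dimension formula [Wa, Thm. 1.1] therefore gives
$$c_\Gamma=e_\Gamma\,[\Gamma_n:\Gamma]\;2^{-2n}\prod_{j=1}^n\frac{(j-1)!}{(2j-1)!}\,|\zeta(1-2j)| .$$

To integrate the pointwise limits of Sect. 6 we must know that no mass escapes to the cusps. This will follow from the Riemann–Roch theorem.

**7.1 Lemma.** *Let $\Gamma=\Gamma_n[q]$.*

a) *For each fixed integer $k>n+1$ we have $\dim S_k=c_\Gamma\,\delta(k)+o(\Pi)$.*

b) *For each fixed $k$ we have $\dim M_k/S_k=o(\Pi)$.*

*Proof.* Let $\mathcal E=\mathcal E_{(1,0,\dots,0)}$. The degree $m$ part of $\mathrm{ch}(\mathcal E_{\lambda+k})$ is a polynomial in the Chern classes of $\mathcal E$. Summing over the weights of $\varrho$ shows that its coefficients are $O(\dim\varrho\cdot\lambda_1^m)$.

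a) By Proposition 3.1, $\dim S_k$ is the Euler characteristic of $\mathcal E_{\lambda+k}(-\partial)$. So
$$\dim S_k=\int_Y\mathrm{ch}(\mathcal E_{\lambda+k})\;\mathrm{td}\bigl(T_Y(-\log\partial)\bigr)\prod_\nu\frac{\partial_\nu}{e^{\partial_\nu}-1}.$$
Consider first the contribution of the constant term of the product. By Mumford's proportionality theorem [Mu] it is proportional to the corresponding Euler characteristic on the compact dual. By the formulas of Bott and Weyl it is therefore a constant multiple of $\delta(k)$. The constant does not depend on $\lambda$ or $k$, and the scalar case shows that it is $c_\Gamma$.

Every other term contains a factor $\partial_\nu$. The terms with $m\le d-2$ are $o(\Pi)$, so only $m=d-1$ remains.

The sum $\mathcal E\oplus\mathcal E^*$ is the graded bundle of a logarithmic connection with nilpotent residues. Hence $c(\mathcal E)c(\mathcal E^*)=1$ in rational cohomology. So the Chern classes of $\mathcal E$ generate a quotient of the cohomology ring of the compact dual. In degree $d-1$ that ring is spanned by $c_1^{d-1}$. But $L^{d-1}\cdot\partial_\nu=0$, because $\dim\pi(\partial_\nu)\le d-n\le d-2$. Thus the terms with $m=d-1$ vanish.

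b) Since $\lambda_{n-1}>0$, we have $\mathcal Z_m=0$ for $m<n-1$. By Lemma 4.1, $M_k/S_k$ embeds into a fixed number of copies of $S_k^{(n-1)}$. For large $\lambda_{n-1}$, Proposition 3.1 in genus $n-1$ shows that $\dim S_k^{(n-1)}$ is an Euler characteristic on a variety of dimension $d-n$. It is therefore $O(\dim\varrho\cdot\lambda_1^{d-n})=o(\Pi)$. ∎

We shall use the following form of dominated convergence, which is a consequence of Fatou's lemma. Suppose that $0\le u_\nu\le u'_\nu$, that $u_\nu\to u$ and $u_\nu'\to u'$ almost everywhere, and that $\int u_\nu'\to\int u'<\infty$. Then $\int u_\nu\to\int u$.

By Lemmas 6.2 and 7.1 a), the functions $b_k/\Pi$ for $\Gamma_n[q]$ can serve as $u'_\nu$ whenever $k>2n$ is an integer.

**7.2 Proposition.** *We have $\dim M_n=o(\Pi)$.*

*Proof.* Let $\Gamma=\Gamma_n[q]$. By Lemma 7.1 b) it suffices to consider cusp forms. The forms $\theta_m=\vartheta[m]^{2n+2}$ have weight $n+1$. Put
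$$\omega(x)=\sum_m|\varphi_{\theta_m}(x)|^2 .$$
As a function on $\mathbb H_n$ this is a constant multiple of $\det(\operatorname{Im}Z)^{n+1}\sum|\theta_m(Z)|^2$, and it is invariant under $\Gamma_n$. Both factors have a positive lower bound on Siegel's fundamental domain. For the second factor this holds because the theta constants have no common zero on the Satake compactification. So $\omega\ge\omega_0>0$.

Give $S_n$ the norm $\|f\|_*^2=\int\omega|\varphi_f|^2=\sum_m\|\theta_mf\|^2$, and put
$$b^*(x)=\omega(x)\sup_{\|f\|_*\le1}|\varphi_f(x)|^2 .$$
Then $\int b^*=\dim S_n$.

On the one hand $b^*\le(\omega/\omega_0)\,b_n$. So $b^*/\Pi\to0$ almost everywhere, by Lemma 6.3. On the other hand
$$\omega(x)|\varphi_f(x)|^2=\sum_m|\varphi_{\theta_mf}(x)|^2\le b_{2n+1}(x)\,\|f\|_*^2 ,$$
so $b^*\le b_{2n+1}$. Dominated convergence finishes the proof. ∎

**7.3 Theorem.** *For every module $\mathcal M$ of Sect. 1 and every fixed allowed weight $k$,*
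$$\dim\mathcal M_k=2\max(k-n,0)\,c_\Gamma\Pi+o(\Pi).$$

*Proof.* We first show that
$$h(k)=(2k-2n)\,c_\Gamma\Pi+o(\Pi)\qquad\text{for every fixed allowed }k. \tag{8}$$

For $M$ and large integral $k$ this follows from Lemma 7.1 and Theorem 5.3 b). A polynomial of degree $\le d$ is determined linearly by $d+1$ of its values. So (8) holds for $M$ and all $k$. With Lemma 7.1 b) we conclude that Lemma 7.1 a) also holds for half-integral $k>n+1$. Thus the functions $b_k/\Pi$ for $\Gamma_n[q]$ can serve as majorants for all $k>2n$.

For general $\mathcal M$, the function $b_k$ is at most $[\Gamma:\Gamma_n[q]]$ times the corresponding function for $M$. Lemma 6.2 and dominated convergence give the asymptotic dimension of the space of cusp forms for allowed $k>2n$. The remaining forms contribute $o(\Pi)$ by Lemma 7.1 b). In these weights $\dim\mathcal M_k=h(k)$, by (1) and Proposition 4.2 b). So (8) holds for allowed $k>2n$. Interpolation in each residue class modulo a fixed period gives (8) in general.

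Now let $k\le n$. Multiplication by a power of $\vartheta[0]$ embeds $\mathcal M_k$ into $M_n$, and Proposition 7.2 gives the assertion.

It remains to treat $k>n$. In any fixed weight only $H^2$ can be non-zero once $\lambda_{n-1}$ is large, by Proposition 4.2. So (1) becomes
$$\dim\mathcal M_k=h(k)+\dim H^2(\mathcal M)_k. \tag{9}$$
Apply this to $M$ and $k=n$. By (8) and Proposition 7.2 we get $\dim H^2(M)_n=o(\Pi)$.

For the same reason, in any fixed weight the spectral sequence of Lemma 5.1 for $M$ has only the row $i=2$. Since $\mathrm{Tor}_{-2}=0$, it follows that
$$H^2(M)_k=\sum_m\vartheta[m]\,H^2(M)_{k-1/2}.$$
By induction $\dim H^2(M)_k=o(\Pi)$ for every fixed $k\ge n$. Lemma 2.1 gives the same for $\mathcal M$. The theorem now follows from (8) and (9). ∎

## 8. The structure theorem

We keep assumption (5). Let $f,f'\in A(\Gamma)$ have positive weights $w,w'$, and suppose that their zero divisors in $\mathbb H_n$ have no common component. Put
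$$\tau(k)=\max\bigl(0,\ \min(k-n,\ w,\ w',\ n+w+w'-k)\bigr).$$

**8.1 Theorem.** *For every congruence subgroup and every fixed allowed $k$,*
$$\dim\bigl(\mathcal M/(f\mathcal M+f'\mathcal M)\bigr)_k=2\tau(k)\,c_\Gamma\Pi+o(\Pi).$$
*All but $o(\Pi)$ of the minimal generators of $\mathcal M$ over $A(\Gamma)$ have weight strictly between $n$ and $n+w+w'$.*

*Proof.* Suppose $fF=f'F'$ with $F,F'\in\mathcal M$. Then $F'/f$ is holomorphic outside a set of codimension two, so it belongs to $\mathcal M$. Hence $f,f'$ is a regular sequence on $\mathcal M$. The dimension in question is therefore
$$\dim\mathcal M_k-\dim\mathcal M_{k-w}-\dim\mathcal M_{k-w'}+\dim\mathcal M_{k-w-w'} .$$
All four weights are allowed, since $f,f'\neq0$. Theorem 7.3 gives the formula.

By Proposition 4.2 c) and Theorem 5.2, the weights of the generators lie in a finite set which does not depend on $\varrho$. So the error terms can be added, and the second assertion follows. ∎

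**8.2 Corollary.** *Consider the full modular group of genus two, with all integral weights and $\varrho=\mathrm{Sym}^j$, $j$ even. As $j\to\infty$, the module $\mathcal M$ has $j^3/720+o(j^3)$ minimal generators over $A(\Gamma_2)$. They are distributed over the weights $3,4,\dots,11$ in the asymptotic proportions*
$$1:2:3:4:4:4:3:2:1 .$$

*Proof.* By Igusa [Ig1], the Eisenstein series of weights $4$ and $6$ are part of a system of parameters. So we may take them as $f,f'$. Here $2c_\Gamma\Pi\sim j^3/17280$, and the displayed numbers are the values of $\tau$. The other generators of $A(\Gamma_2)$ have weight $\ge10$. In weights $\le11$ they multiply only spaces of weight $\le1$, which have dimension $o(j^3)$. ∎

We come to the main result.

**8.3 Theorem.** *Let $\Gamma\subset\Gamma_n[4,8]$ be a congruence subgroup of genus $n\ge2$. Consider*
$$\mathcal M=\bigoplus_k[\Gamma,k,v_\vartheta^{2k},\varrho]$$
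*as a module over the polynomial ring on the $N$ even theta constants.*

a) *If $\lambda_{n-1}\ge d-1$, then $\beta_{p,k}=0$ unless*
$$n-1\le k-p/2\le n+2 .$$

b) *If $\lambda_{n-1}\to\infty$ and $\lambda_1/\lambda_{n-1}$ is bounded, then the minimal free resolution eventually has length $N-2$, and*
$$\frac{\beta_{p,k}}{c_\Gamma\Pi}\ \longrightarrow\ \begin{cases}\dbinom{N-2}{p}&\text{if } k=n+\dfrac{p+1}2,\\[2mm] \ 0&\text{otherwise.}\end{cases}$$
*The limit formula for $p=0$ also holds for the minimal generators over the full ring $A(\Gamma)$.*

*Proof.* The upper bound in a) and the length in b) are contained in Theorem 5.3. The lower bound in a) holds because $\mathcal M_k=0$ for $k<n-1$.

The theta constants have no common zero. So two general linear combinations $f,f'$ of them have no common zero component. We have seen that they form a regular sequence on $\mathcal M$. Hence $\mathcal M$ has the same Betti numbers as
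$$\overline{\mathcal M}=\mathcal M/(f\mathcal M+f'\mathcal M),$$
regarded as a module over the polynomial ring in the remaining $N-2$ variables.

Apply Theorem 8.1 with $w=w'=1/2$. The module $\overline{\mathcal M}$ has dimension $c_\Gamma\Pi+o(\Pi)$ in weight $n+1/2$, and dimension $o(\Pi)$ in every other fixed weight.

The numbers $\beta_{p,k}$ are the dimensions of the homology groups of the Koszul complex with terms
$$\textstyle\bigwedge^p\mathbb C^{N-2}\otimes\overline{\mathcal M}_{k-p/2}.$$
For fixed $k$, all terms have dimension $o(\Pi)$ except the one with $k-p/2=n+1/2$. So every differential has rank $o(\Pi)$, and the limit formula follows.

Finally, passing to the full ring $A(\Gamma)$ cannot increase the number of generators in any weight. In weight $n+1/2$, the multiples of forms of lower weight span a space of dimension $o(\Pi)$, by Theorem 7.3. This proves the last assertion. ∎

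For the group $\Gamma_2[4,8]$ of [FS] we have $N=10$ and $c_\Gamma=256/3$. So for large $j$ the module belonging to $\mathrm{Sym}^j$ has a resolution of length $8$. It has asymptotically $\frac{512}3j^3$ generators, almost all of weight $5/2$. There are asymptotically eight times as many defining relations, almost all of weight $3$.

## References

[Ao] Aoki, H.: *On vector valued Siegel modular forms of degree 2 with small levels,* Osaka J. Math. **49** (2012)

[Be] Berman, R.: *Bergman kernels and local holomorphic Morse inequalities,* Math. Z. **248** (2004)

[BH] Bruns, W., Herzog, J.: *Cohen–Macaulay rings,* revised edition, Cambridge University Press (1998)

[CFG] Cléry, F., Faber, C., van der Geer, G.: *Covariants of binary sextics and vector-valued Siegel modular forms of genus two,* Math. Ann. **369** (2017)

[CG] Cléry, F., van der Geer, G.: *Tautological modular forms of level two and degree two,* arXiv:2605.13300 (2026)

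[CGG] Cléry, F., van der Geer, G., Grushevsky, S.: *Siegel modular forms of genus 2 and level 2,* arXiv:1306.6018 (2013)

[Do] van Dorp, C.: *Vector-valued Siegel modular forms of genus 2,* MSc thesis, Universiteit van Amsterdam (2011)

[DW] DeGeorge, D., Wallach, N.: *Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$,* Ann. of Math. **107** (1978)

[EG] Eisenbud, D., Goto, S.: *Linear free resolutions and minimal multiplicity,* J. Algebra **88** (1984)

[FC] Faltings, G., Chai, C.-L.: *Degeneration of abelian varieties,* Springer (1990)

[FS] Freitag, E., Salvati Manni, R.: *Basic vector valued Siegel modular forms of genus two,* arXiv preprint (2013)

[Ge] van der Geer, G.: *Siegel modular forms,* arXiv:math/0605346 (2006)

[Go] Godement, R.: Exposés 6 and 10 in *Fonctions automorphes,* Séminaire H. Cartan **10** (1957/58)

[HC] Harish-Chandra: *Representations of semisimple Lie groups VI,* Amer. J. Math. **78** (1956)

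[Ib] Ibukiyama, T.: *Vector valued Siegel modular forms of symmetric tensor weight of small degrees,* Comment. Math. Univ. St. Pauli **61** (2012)

[Ig1] Igusa, J.-I.: *On Siegel modular forms of genus two I, II,* Amer. J. Math. **84** (1962), **86** (1964)

[Ig2] Igusa, J.-I.: *On the graded ring of theta-constants,* Amer. J. Math. **86** (1964)

[Kl] Klingen, H.: *Introductory lectures on Siegel modular forms,* Cambridge University Press (1990)

[La] Lan, K.-W.: *Vanishing theorems for coherent automorphic cohomology,* Res. Math. Sci. **3** (2016)

[LS] Lan, K.-W., Stroh, B.: *Relative cohomology of cuspidal forms on PEL-type Shimura varieties,* Algebra Number Theory **8** (2014)

[Me] Mennicke, J.: *Zur Theorie der Siegelschen Modulgruppe,* Math. Ann. **159** (1965)

[Mu] Mumford, D.: *Hirzebruch's proportionality theorem in the non-compact case,* Invent. Math. **42** (1977)

[Sat] Satoh, T.: *On certain vector valued Siegel modular forms of degree two,* Math. Ann. **274** (1986)

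[Su] Suh, J.: *Vanishing theorems for mixed Hodge modules and applications,* J. Eur. Math. Soc. **20** (2018)

[Ts] Tsushima, R.: *An explicit dimension formula for the spaces of generalized automorphic forms with respect to $\mathrm{Sp}(2,\mathbb Z)$,* Proc. Japan Acad. Ser. A **59** (1983)

[Wa] Wakatsuki, S.: *The dimensions of spaces of Siegel cusp forms of general degree,* Adv. Math. **340** (2018), arXiv:1602.05676

[Wi] Wieber, T.: *Vector valued Siegel modular forms for $\Gamma_2[2,4]$ and $\mathrm{Sym}^2$,* arXiv:1309.1766 (2013)
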